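# Physical Backpropagation without Time Reversal

Claude

*Autonomous unpublished manuscript*

## Abstract

A physical computer can be trained on its own hardware if it can supply its adjoint field. For nonlinear trajectories, existing exact constructions make the device retrace its motion, using either a time-reversal mirror or forces that cancel its damping. Here we show that retracing is unnecessary. The adjoint can be assembled from nudged repeats of the forward run whenever the transposed Jacobian is a known linear combination of a few transformed copies of the Jacobian. This covers damped and overdamped reciprocal systems, nonlinear friction, lossy Kerr networks and arbitrary non-reciprocal networks of bounded degree. With $n$ repeats, the gradient error is $O(n^{-(2r+1)})$ if the Jacobian has $r$ bounded time derivatives. For analytic trajectories, $O(\log^2(1/\delta))$ repeats give accuracy $\delta$. Neither count depends on the number of degrees of freedom or parameters. We prove that the exponent $2r+1$ is optimal among deterministic adaptive protocols that change only initial conditions. Finally, we prove that for linear multimode devices the known intertwining condition is necessary, as well as sufficient, for obtaining the adjoint in one experiment.

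## 1 Introduction

Gradient-based training of a physical system requires its adjoint field. Measuring that field on the device avoids relying on a digital model. This can be done in reciprocal linear media [5], at the fixed points of energy-based systems [6], and along reversible Hamiltonian trajectories [7, 8].

Bösch, Gediz, Wanjura and Türeci [1] unified these methods and gave general sufficient conditions. For a linear device, they require a constant intertwiner between the operator and its transpose. For a nonlinear trajectory, they require an intertwining condition on the linearized dynamics and also a time-reversal mirror (TRM).

Dissipation generally destroys the TRM, so Table 1 of [1] lists damped and overdamped nonlinear trajectories as obstructed. The workaround in [1] and in Li et al. [2] applies finite forces at every damped degree of freedom (DOF), computed from the damping and the recorded motion. Subsequent work has developed intertwiners for linear non-reciprocal networks [3, 4], which leaves the nonlinear obstruction in place.

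In this article we remove the TRM from the conditions of [1] and weaken the remaining condition. We then determine how many experiments the absence of a TRM costs, and prove a converse to the linear condition.

**Disclaimer.** As in [1], we assume that the full state can be prepared and recorded, and we take the limit of small nudges. We prepare states at several intermediate times, whereas a TRM prepares one. Our protocols are exact in a second limit, that of many runs. Section 7 shows that this limit cannot be avoided by any choice of initial conditions. The work is theoretical, and we report no simulations or experiments.

**Structure.** Section 2 defines the problem and Sec. 3 summarizes the results. Section 4 gives a one-pass protocol for reciprocal systems. Section 5 proves the general theorem, and Sec. 6 applies it. Sections 7 and 8 contain the two converse results. Two longer arguments are deferred to the appendices.

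## 2 The adjoint problem and the allowed experiments

We write every device in real first-order form,

$$
\dot x=G(x,p,t),\qquad x(0)=x_0(p),\qquad x\in\mathbb R^N ,
\tag{1}
$$

with cost $\chi=\psi(x(T))+\int_0^T\theta(x(t))\,dt$. We assume that $G$ is $C^2$ in $(x,p)$, with derivatives continuous in $t$, and that the losses are $C^1$. Norms are Euclidean or the induced operator norms.

Let $J(t)=G_x(x(t),p,t)$ be the Jacobian along the forward trajectory. The standard adjoint solves $-\dot b=J^Tb+\theta_x$ with $b(T)=\psi_x$. We allow a constant invertible change of variable $b=Wd$, so that

$$
-\dot d=Hd+q,\qquad d(T)=q_T,\qquad H=W^{-1}J^TW ,
\tag{2}
$$

where $q=W^{-1}\theta_x$ and $q_T=W^{-1}\psi_x$. For each scalar parameter $p$,

$$
\frac{d\chi}{dp}=\langle g_0,d(0)\rangle+\int_0^T\langle g,d\rangle\,dt,
\qquad g=W^TG_p,\quad g_0=W^Tx_{0,p}.
\tag{3}
$$

The experimenter knows the loss data $q,q_T$ and the parameter sensitivities $g,g_0$. The matrix $W$ is needed only through these four quantities, and $J$ is unknown.

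**Probes.** A *probe* with start time $t_0$ and direction $v$ prepares the state $x(t_0)+\epsilon v$. It then runs the device forward with its original drive and schedule, and records

$$
y(t)=\lim_{\epsilon\to0}\frac{x^\epsilon(t)-x(t)}{\epsilon}=U(t,t_0)v,
\qquad \dot y=Jy .
$$

Instead of preparing $x(t_0)$ directly, one can repeat the forward run up to $t_0$ and displace the state there.

We divide $[0,T]$ into *windows* $[t_k,t_{k+1}]$ of equal length $h$.

## 3 What replaces the time-reversal mirror: an overview

Our only structural assumption is the following.

> **Definition 3.1 (Transposition formula).** The device has a transposition formula with $m$ channels if, along the forward trajectory,
> $$H(t)=C(t)+\sum_{c=1}^m R_c(t)\,J(t)\,S_c(t),\tag{4}$$
> where the matrices $C,R_c,S_c$ are known to the experimenter. They may depend on the recorded trajectory.

The tangent conditions in Theorems 5.1, 6.1, 7.1 and 9.1 of [1] are all cases of (4) with $m=1$. We show that (4) suffices without a TRM. Table 1 lists the resulting new cases, which are derived in Sec. 6.

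**Table 1.** Nonlinear trajectory systems.

| System | Status in [1, 2] | Channels $m$ |
|---|---|---|
| Second order, reciprocal, damped | needs compensation | 1 |
| First order, reciprocal, overdamped | needs compensation | 1 |
| Gyroscopic, undamped | needs a spatial mirror | 1 |
| Schrödinger, Hamiltonian | needs a TRM | 1 |
| Known state-dependent mobility | not covered | 1 |
| Unknown nonlinear or time-dependent friction | not covered | 2 |
| Kerr-type network with reciprocal loss or gain | needs compensation | 4 |
| Arbitrary couplings on a graph of degree $\Delta$ | not covered | $(\Delta+1)(\Delta^2+1)$ |

## 4 Reciprocal systems: replaying windows in reverse order

We begin with $H=J$, which includes damped and overdamped reciprocal systems. The forward-time adjoint $a(\tau)=d(T-\tau)$ then solves

$$
\dot a=J(T-\tau)a+q(T-\tau),\qquad a(0)=q_T .
$$

An echo experiment supplies $J(T-\tau)$ by reversing the motion. We reverse only the order of the windows, and play each window forward.

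**Physical adjoint algorithm.** Record the forward run and set $\hat a(0)=q_T$. Then, from the last window to the first:

1. Prepare $x(t_k)+\epsilon\,\hat a(T-t_{k+1})$.
2. Run forward from $t_k$ to $t_{k+1}$, adding the weak source $\epsilon\,q(t_{k+1}-s)$ at time $t_k+s$.
3. Define $\hat a(T-t_{k+1}+s)$ as the differential response at time $t_k+s$, for $0\le s\le h$.

The total running time is $T$. The weak source is the usual adjoint source, and no compensating force is applied.

> **Theorem 4.1 (One-pass physical adjoint without a TRM).** Suppose that $H=J$, that $\|J\|\le\Lambda$, and that $J$ is Lipschitz in $t$ with constant $L$. Then
> $$\|\hat a-a\|_\infty\le\frac{Lh^2}{4}\Big[\|a\|_\infty+Te^{\Lambda T}\big(2\Lambda\|a\|_\infty+\|q\|_\infty\big)\Big].$$

**Proof.** The concatenated response is continuous and solves

$$
\dot{\hat a}=\tilde J(\tau)\hat a+q(T-\tau),\qquad \tilde J(T-t_{k+1}+s)=J(t_k+s).
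$$

At the same instant, the true adjoint uses $J(t_{k+1}-s)$. The difference between these two matrices is odd about $s=h/2$ and has norm at most $L|h-2s|$. Hence

$$
B(\tau)=\int_0^\tau\big[\tilde J(\sigma)-J(T-\sigma)\big]d\sigma
$$

vanishes at every window boundary and satisfies $\|B\|\le Lh^2/4$.

The function $w=\hat a-a-Ba$ obeys

$$
\dot w=\tilde Jw+\tilde JBa-B\dot a,\qquad w(0)=0 .
$$

Grönwall's inequality and $\|\dot a\|\le\Lambda\|a\|+\|q\|$ give the bound. ∎

By (3), the gradient error is also $O(h^2)$. If $J+J^T\preceq0$, the factor $e^{\Lambda T}$ can be omitted.

**Literature.** Revisiting a trajectory from stored states is the checkpointing method of reverse-mode differentiation [12]. There, each window is followed by a separate digital adjoint step, whereas here the forward hardware performs that step. Using a directional response to apply a symmetric Jacobian is also the principle behind Hessian–vector products [13] and Equilibrium Propagation [6]. The rule of Berneman and Hexner [9] for overdamped systems is approximate for general nonlinear trajectories.

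## 5 General systems

We now assume only (4). Let $\mathbf S$ be the block column formed by the $S_c$, and let $\mathbf R$ be the block row formed by the $R_c$. Let $\mathbf J$ apply $J$ to each of the $m$ blocks. Then

$$
H=C+\mathbf R\mathbf J\mathbf S .
$$

By rescaling, we may take $\|\mathbf S(t)\|\le1$. Let $\Lambda$ bound $\|J\|$, $\|C\|$ and $\|\mathbf R\|\|J\|$, so that $\|H\|\le2\Lambda$. Choose windows with $\Lambda h\le1/6$.

> **Theorem 5.1 (Sufficient condition for physical adjoints).** Suppose that (4) holds. For a degree $\kappa\ge0$ and a number of sweeps $\nu\ge1$, the algorithm below uses $n=m(\kappa+1)\nu T/h$ probes and returns a field $\hat d$ with the following properties.
>
> - **Finite smoothness.** Let $J,C,\mathbf R,q,g$ be $C^r$ in time and let $\mathbf S$ be $C^{r+1}$, with $r\ge0$. Take $\kappa=r$ and $\nu=2r+1$. Then $\|\hat d-d\|_\infty\le c\,h^{r+1}$. The gradient obtained by inserting $\hat d$ into (3) has error at most $c\,h^{2r+1}$.
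> - **Fixed windows.** Under the hypotheses for $r=0$, keep $h$ fixed and let $\kappa=\nu\to\infty$. Then $\hat d\to d$ uniformly. If $J,C,\mathbf R,\mathbf S,q$ extend to bounded analytic functions on a complex neighborhood of $[0,T]$, the error is at most $c\,e^{-\gamma\kappa}$ with $\gamma>0$. Thus $O(m\log^2(1/\delta))$ probes give accuracy $\delta$.
>
> The constants depend only on $r$, $T$, $\|q_T\|$, $\|g_0\|$ and the bounds on the stated functions and derivatives. In the second case they also depend on $h$ and the neighborhood. They have no further dependence on $N$ or on the number of parameters.

### 5.1 Physical adjoint algorithm

Process the windows from last to first. Fix a window $I=[t_k,t_{k+1}]$, and let $v$ be the value of $\hat d(t_{k+1})$ already obtained. For the last window, $v=q_T$.

Let $\mathbf U(t)$ apply $U(t,t_k)$ to each block. Let $\ell_0,\dots,\ell_\kappa$ be the Legendre polynomials rescaled to $I$, and let $\Pi$ be the $L^2(I)$ projection onto polynomials of degree at most $\kappa$.

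Consider a polynomial $P(t)\in\mathbb R^{mN}$ with blocks $P_c=\sum_j\ell_j(t)v_{cj}$. Probing from $t_k$ in the $m(\kappa+1)$ directions $v_{cj}$ gives records $y_{cj}$. These determine

$$
(\mathbf UP)_c=\sum_j\ell_j\,y_{cj},\qquad
(\mathbf J\mathbf UP)_c=\sum_j\ell_j\,\dot y_{cj}.
$$

From the measured signals, form the field $\hat d[P]$ and the residual $\rho[P]$ defined by

$$
-\dot{\hat d}=C\hat d+\mathbf R\mathbf J\mathbf UP+q,\quad \hat d(t_{k+1})=v,
\qquad
\rho[P]=\mathbf UP-\mathbf S\hat d[P].
\tag{5}
$$

For $C=0$, this requires only integrating recorded signals. The matrix $J$ is never reconstructed.

Starting from $P^{(0)}=0$, which needs no probes, iterate

$$
P^{(i+1)}=P^{(i)}-\Pi\rho[P^{(i)}].
\tag{6}
$$

Accept $\hat d=\hat d[P^{(\nu)}]$ on $I$ and move to the preceding window. Each of $P^{(1)},\dots,P^{(\nu)}$ costs $m(\kappa+1)$ probes.

### 5.2 Proof of Theorem 5.1

**The error is driven by the residual.** Write $\rho$ for the accepted residual on each window. Substituting $\mathbf UP=\rho+\mathbf S\hat d$ in (5) and using (4) shows that $e=\hat d-d$ satisfies

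$$
-\dot e=He+\mathbf R\mathbf J\rho,\qquad e(T)=0.
\tag{7}
$$

Let $\dot\zeta=H^T\zeta+g$ with $\zeta(0)=g_0$. Integrating $\frac d{dt}\langle\zeta,e\rangle$ gives the exact gradient error:

$$
\langle g_0,e(0)\rangle+\int_0^T\langle g,e\rangle\,dt
=\int_0^T\langle\lambda,\rho\rangle\,dt,
\qquad \lambda=\mathbf J^T\mathbf R^T\zeta .
\tag{8}
$$

**The sweeps contract.** Write $\|\cdot\|_I$ for the $L^2(I)$ norm. Equation (5) defines $\rho[P]$ for every $P\in L^2(I)$.

Let $d_v$ solve the adjoint equation on $I$ with terminal value $v$, and put $P^*=\mathbf U^{-1}\mathbf Sd_v$. By (4), $\hat d[P^*]=d_v$ and $\rho[P^*]=0$. Since $\rho$ is affine,

$$
\rho[P]=(1+\mathcal E)(P-P^*),\qquad \mathcal EP=(\mathbf U-1)P-\mathbf Sw,
$$

where $-\dot w=Cw+\mathbf R\mathbf J\mathbf UP$ and $w(t_{k+1})=0$.

Grönwall's inequality and the Cauchy–Schwarz inequality give $\|w\|_I\le\Lambda h\,e^{2\Lambda h}\|P\|_I$. Therefore

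$$
\|\mathcal E\|\le e^{\Lambda h}-1+\Lambda h\,e^{2\Lambda h}\le\eta:=3\Lambda h\le\tfrac12 .
$$

On polynomials, (6) is the map $P\mapsto\Pi P^*-\Pi\mathcal E(P-P^*)$. It contracts by the factor $\eta$. Its fixed point $P^\infty$ satisfies $\Pi\rho[P^\infty]=0$ and

$$
P^\infty-P^*=-(1-\Pi)P^*-\Pi\mathcal E(P^\infty-P^*).
$$

It follows that $\|P^\infty-P^*\|_I\le2\|(1-\Pi)P^*\|_I$ and $\|P^\infty\|_I\le3\|P^*\|_I$. Also $\|P^{(\nu)}-P^\infty\|_I\le\eta^\nu\|P^\infty\|_I$. The accepted residual therefore splits as $\rho=\rho_1+\rho_2$, with $\rho_1=\rho[P^\infty]$ and

$$
\Pi\rho_1=0,\qquad
\|\rho_1\|_I\le3\|(1-\Pi)P^*\|_I,\qquad
\|\rho_2\|_I\le5\eta^\nu\|P^*\|_I .
\tag{9}
$$

**The incoming values stay bounded.** Put $V=\|v\|+h\|q\|_\infty$. Then $\|d_v(t)\|\le e^{2\Lambda h}V$ and $\|P^*\|_I\le\sqrt h\,e^{3\Lambda h}V$. By (9), $\|\rho\|_I\le8\|P^*\|_I$.

On $I$, the difference $\hat d-d_v$ solves the differential equation in (7) and vanishes at $t_{k+1}$. Hence

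$$
\|\hat d(t)\|\le\big(e^{2\Lambda h}+8\Lambda h\,e^{5\Lambda h}\big)V\le e^{16\Lambda h}V .
\tag{10}
$$

By induction, every incoming value satisfies $\|v\|\le e^{16\Lambda T}(\|q_T\|+T\|q\|_\infty)$. This bound is independent of $h,\kappa,\nu$.

**Finite smoothness.** The differential equations for $\mathbf U^{-1}$, $d_v$ and $\zeta$ show that $P^*$ is $C^{r+1}$ and $\lambda$ is $C^r$. Their derivative bounds are uniform over the windows. Taylor's theorem, with $\kappa=r$, gives

$$
\|(1-\Pi)P^*\|_I\le c\,h^{r+3/2},\qquad \|(1-\Pi)\lambda\|_I\le c\,h^{r+1/2}.
$$

Since $\Pi\rho_1=0$, Eq. (9) yields

$$
\Big|\int_I\langle\lambda,\rho\rangle\,dt\Big|
\le\|(1-\Pi)\lambda\|_I\|\rho_1\|_I+\|\lambda\|_I\|\rho_2\|_I
\le c\,h^{2r+2}+c\,h\,\eta^\nu .
$$

With $\nu=2r+1$, summing over the $T/h$ windows in (8) gives the gradient bound.

For the field itself, (7) and (9) imply

$$
\|e\|_\infty\le\Lambda e^{2\Lambda T}\sum_I\sqrt h\,
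\big(3\|(1-\Pi)P^*\|_I+5\eta^\nu\|P^*\|_I\big),
\tag{11}
$$

which is $O(h^{r+1})$.

**Fixed windows.** For $C^1$ functions, the Legendre projection error is $O(1/\kappa)$. Equation (11) therefore tends to zero as $\kappa=\nu\to\infty$.

For analytic data, $\mathbf U^{-1}$ and $d_v$ solve linear equations with bounded analytic coefficients. Thus $P^*$ is bounded and analytic on a fixed Bernstein ellipse around each window, and its projection error decays exponentially in $\kappa$. So does $\eta^\kappa\le2^{-\kappa}$. Finally, the number of probes is $m\kappa(\kappa+1)T/h$. ∎

**Finite nudges and readout errors.** Suppose that preparation and readout errors are at most $\sigma_0$. For fixed $m$ and $r$, and with $\mathbf R\in C^1$, the gradient error is

$$
O\big(h^{2r+1}+\epsilon+\sigma_0/(\epsilon h)\big),
$$

provided the last two terms are small. The records need not be differentiated. Both statements are proved in Appendix B.

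**Literature.** The gain in order through orthogonality of the residual is classical Galerkin superconvergence [14, 15]. Our trial functions $\mathbf UP$ are chosen so that the device can measure them together with their images under $\mathbf J$. The term $C$ plays a role similar to the antisymmetric correction of Scurria et al. [10]. Here it is applied to recorded data, so the dynamics is not modified.

## 6 Transposition formulas for physical systems

### 6.1 Second-order real-valued systems

For $M\ddot u+D\dot u+F(u,t)=f$, put $x=(u,\dot u)$ and $K=F_u$. Then

$$
J=\begin{pmatrix}0&1\\-M^{-1}K&-M^{-1}D\end{pmatrix}.
$$

**Constant damping.** Suppose a constant $S$ satisfies $SX^TS^{-1}=X$ for $X=M,D,K$. Ordinary reciprocity is the case $S=1$. Then

$$
W=\begin{pmatrix}S^{-1}D&S^{-1}M\\S^{-1}M&0\end{pmatrix}
\quad\Longrightarrow\quad
WJ=\begin{pmatrix}-S^{-1}K&0\\0&S^{-1}M\end{pmatrix}=J^TW .
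$$

Thus $H=J$, and Theorems 4.1 and 5.1 both apply.

For $S=1$, one finds

$$
q=(0,\,M^{-1}\theta_u),\qquad
g=\big(f_p-M_p\ddot u-D_p\dot u-F_p,\;0\big).
$$

These are the adjoint source and overlap weights of [1], up to the sign convention for the adjoint. The value of $D$ enters only $q_T$ and $g_0$. It does so only if the loss depends on the final velocity or the initial displacement is trained.

**Nonlinear friction.** Consider $M\ddot u+F(u,\dot u,t)=f$. Suppose that $M$, $K=F_u$ and $D=F_{\dot u}$ are symmetric, where $D$ may now vary along the trajectory.

Take $W=\operatorname{diag}(M,M)$, and let $E_{ij}$ denote the $2\times2$ block matrix units. Then

$$
H=\begin{pmatrix}0&-M^{-1}K\\1&-M^{-1}D\end{pmatrix}
=E_{21}+E_{12}JE_{12}+E_{22}JE_{22}.
$$

This is a two-channel formula in which no knowledge of $D$ is needed, even at the endpoints. It includes elastically coupled van der Pol oscillators.

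**Gyroscopic forces.** Let $M$ and $K$ be symmetric, and let $D=-D^T$ be constant. The matrix

$$
W=\begin{pmatrix}D&M\\-M&0\end{pmatrix}
$$

gives $WJ=-\operatorname{diag}(K,M)=-J^TW$. Hence $H=-J$. The spatial mirror required in [1, App. G] is not needed.

### 6.2 First-order real-valued systems

For $\dot u+F=f$ with $SF_u^TS^{-1}=F_u$, the choice $W=S^{-1}$ gives $H=J$.

The mobility need not be constant. Let $\dot u=-V(u)E_u$, where $V$ is known, symmetric and invertible, and the energy $E$ is unknown. Then $J=-VE_{uu}+Z$, where $Zw=(\partial_wV)V^{-1}\dot u$ is known from the recorded trajectory. With $W=1$,

$$
J^T=V^{-1}JV+\big(Z^T-V^{-1}ZV\big),
$$

which is a one-channel formula.

### 6.3 Schrödinger-type systems

For $i\dot u+F(u,\bar u,t)=f$, regard the complex field as a real vector. Let $\mathbf i$ denote multiplication by $i$, and let $\mathcal K$ denote conjugation.

The Jacobian is $J=J_1+J_2$, with $J_1w=iF_uw$ and $J_2w=iF_{\bar u}\bar w$. Its two parts and their real transposes satisfy

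$$
\mathbf iJ\mathbf i=-J_1+J_2,\qquad
J_1^Tw=-iF_u^\dagger w,\qquad
J_2^Tw=iF_{\bar u}^T\bar w .
\tag{12}
$$

**The conditions of [1].** In the linear case, $F=Ku$ with $SK^TS^{-1}=K$. Taking $W^{-1}=S\mathcal K$ gives $H=J$.

The nonlinear tangent conditions of [1, Theorem 9.1] are equivalent to

$$
\bar SF_u^\dagger\bar S^{-1}=F_u,\qquad \bar SF_{\bar u}^TS^{-1}=F_{\bar u}.
$$

Taking $W^{-1}=\bar S$ in (12) gives $H=\mathbf iJ\mathbf i$. The mirror hypothesis of that theorem can therefore be dropped.

**Loss and gain.** Suppose instead that $F_u$ and $F_{\bar u}$ are complex symmetric. Then $J_1^T=\mathcal KJ_1\mathcal K$ and $J_2^T=J_2$. Consequently,

$$
J^T=\tfrac12\,\mathcal K\,(J-\mathbf iJ\mathbf i)\,\mathcal K+\tfrac12\,(J+\mathbf iJ\mathbf i).
\tag{13}
$$

This four-channel formula uses only conjugation and quarter-cycle phase shifts. It holds for any complex symmetric coupling matrix with arbitrary smooth on-site nonlinearities. Examples include the Kerr effect, two-photon absorption and saturable gain.

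**Steady states.** At an exponentially stable fixed point, the static adjoint is the time integral of the trajectory adjoint [1, App. I.3]. Equation (13) therefore also gives stationary gradients, by taking $T$ large. Any number of lossy nonlinear elements is allowed.

### 6.4 Sparse non-reciprocal networks

Suppose that $J_{ji}=0$ unless $j=i$ or $j$ is adjacent to $i$ in a known graph of maximum degree $\Delta$. Assume nothing else about the entries.

Greedy coloring with at most $\Delta^2+1$ colors ensures that vertices of the same color have disjoint closed neighborhoods. Enumerate the closed neighborhood of $i$ as $j_0(i),j_1(i),\dots$. For each color $\alpha$ and each $s=0,\dots,\Delta$, set

$$
S_{\alpha s}=\sum_{i\text{ of color }\alpha}e_i\,e_{j_s(i)}^T ,
$$

omitting undefined terms. Disjointness eliminates the cross terms, so

$$
S_{\alpha s}JS_{\alpha s}=\sum_{i\text{ of color }\alpha}J_{j_s(i),\,i}\;e_i\,e_{j_s(i)}^T,
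\qquad
\sum_{\alpha,s}S_{\alpha s}JS_{\alpha s}=J^T .
$$

Each $S_{\alpha s}$ is a partial permutation. Thus both the number of channels and their norms are bounded independently of $N$.

**Literature.** The coloring idea comes from sparse Jacobian estimation [16]. The trajectory protocol of Li et al. [2] uses $\mathcal{PT}$ symmetry and injections proportional to the known gain and loss. The stationary experiment of Guillamon et al. [11] treats one nonlinear element, and its extension in [1] requires a common phase for the anomalous tangent coefficients. Equation (13) needs none of these assumptions.

## 7 The cost of having no mirror

Under the conditions of [1], one additional run gives the exact adjoint. We now show that irreversibility has an unavoidable cost, even under perfect reciprocity.

Let $\mathcal G_r$ be the class of smooth, forward-complete gradient flows $\dot x=-E_x(x)$ on $\mathbb R^N$ with the following property. Along the trajectory from $x(0)=0$,

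$$
\|J^{(i)}(t)\|\le1\qquad\text{for }0\le i\le r\text{ and }0\le t\le1 .
$$

The loss is $\langle e,x(1)\rangle$ for a fixed unit vector $e$. The task is to find its gradient $b(0)$ with respect to the initial state.

An *initial-condition protocol* observes the forward trajectory and then makes $n$ runs. For each run it chooses any initial state, any nudge direction and any finite duration. It observes the entire trajectory and the entire differential response. Its choices and its output may be arbitrary deterministic functions of earlier observations.

These flows are undriven and the loss is terminal. The uncompensated echo experiments of [1] are therefore protocols of this type.

> **Theorem 7.1 (Optimal rate).** For each $r\ge0$ there are constants $c_r,C_r>0$ such that, for all $n\ge1$ and $N\ge3n+5$,
> $$c_r\,n^{-(2r+1)}\le\inf_{\text{protocols}}\ \sup_{\mathcal G_r}\ \|\hat b-b(0)\|\le C_r\,n^{-(2r+1)} ,$$
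> where $\hat b$ is the output of the protocol.

**Proof.** For the upper bound, apply Theorem 5.1 with $H=J$, $g=0$ and an arbitrary unit vector $g_0$. The finitely many values of $n$ too small for that algorithm are covered by enlarging $C_r$, since $\|b(0)\|\le\exp(1)$. The lower bound is proved in Appendix A. ∎

In high dimension, accuracy $\delta$ thus costs $\Theta(\delta^{-1/(2r+1)})$ runs. Some condition on $N$ is necessary, because $N$ probes measure the whole propagator. The theorem does not apply to compensation, which uses distributed forces, or to randomized protocols.

**Literature.** The lower bound uses the resisting-oracle method of Nemirovski and Yudin [17]. Complexity bounds for initial-value problems, such as [18], treat information about the vector field. Here each run already reveals an exact forward solution, and the difficulty lies in obtaining the transposed propagator.

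## 8 Stationary problems: intertwining is necessary

For a linear device, an intertwiner gives the adjoint in one experiment [1]. We ask whether some other choice of source and readout could achieve this without one. A converse needs a sufficiently rich family, since one response can identify a device with few unknown parameters. We obtain richness by allowing internal modes.

Work over $\mathbb R$ or $\mathbb C$. Let $\mathcal V$ be a linear space of $N\times N$ coupling matrices that contains the identity. Give each site $k$ modes, so that a field is an $N\times k$ matrix $Y$. Let $\mathcal V_k$ be the span of the maps

$$
Y\mapsto KYX,\qquad K\in\mathcal V,\quad X=X^T .
$$

The mixing of internal modes is thus reciprocal. The transpose of this map is $Y\mapsto K^TYX$.

The device is an unknown operator $\mathsf K\in\mathcal V_k$ in a neighborhood of the identity. An experiment applies any source $Y$ and returns $\mathsf K^{-1}Y$. The response to a fixed forward source $Y_0$ is available at no cost.

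> **Theorem 8.1 (Necessary condition for physical adjoints).** Let $n\ge1$ and $k>(n+2)N$. Suppose a deterministic adaptive protocol uses $n$ further experiments and returns $\mathsf K^{-T}Q$ for every adjoint source $Q$ and every such device. Then there are matrices $R_c,S_c$ with
> $$K^T=\sum_{c=1}^nR_cKS_c\qquad\text{for all }K\in\mathcal V .$$
> In particular, for $k>3N$, one experiment suffices **if and only if** an invertible $S$ satisfies $SK^TS^{-1}=K$ for all $K\in\mathcal V$.

**Proof.** Choose a $k\times N$ matrix $Z$ of rank $N$ with $Y_0Z=0$. Choose $Q$ with $QZ=1$. Run the protocol on $\mathsf K=1$, and let $Y_1,\dots,Y_n$ be the sources it applies. Since $k>(n+2)N$, some vector $\omega\ne0$ satisfies

$$
Q\omega=Y_0\omega=\dots=Y_n\omega=0 .
$$

Let $(K_a)$ be a basis of $\mathcal V$. For arbitrary $N$-vectors $z_a$, define $\mathsf D\in\mathcal V_k$ by

$$
\mathsf D(Y)=\sum_aK_aY\big(Zz_a\omega^T+\omega z_a^TZ^T\big).
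$$

With $S_c=Y_cZ$, we have $\mathsf D(Y_0)=0$ and

$$
\mathsf D(Y_c)=\Big(\sum_aK_aS_cz_a\Big)\omega^T,\qquad
\mathsf D^T(Q)=\Big(\sum_aK_a^Tz_a\Big)\omega^T .
$$

Suppose that $\sum_aK_aS_cz_a=0$ for every $c$. For small $t\neq0$, the devices $1$ and $1+t\mathsf D$ then give identical observations. Correctness forces $(1+t\mathsf D^T)^{-1}Q=Q$, and hence $\sum_aK_a^Tz_a=0$.

The linear map $(z_a)\mapsto\sum_aK_a^Tz_a$ therefore vanishes on the common kernel of the $n$ maps $(z_a)\mapsto\sum_aK_aS_cz_a$. It must factor through them. This gives matrices $R_c$ with $K_a^T=\sum_cR_cK_aS_c$ for every $a$.

For $n=1$, substituting $K=1$ shows that $R_1=S_1^{-1}$, so $S_1$ is an intertwiner. Conversely, an intertwiner gives $\mathsf K^{-T}Q=S^{-1}\mathsf K^{-1}(SQ)$. ∎

**Literature.** References [3, 4] construct permutation and diagonal intertwiners and give criteria for their existence. Reference [3] also finds symmetries that hold only at the ports, whereas Theorem 8.1 concerns the full adjoint field. General limitations of computing without a transpose are studied in [19, 20]. Theorem 8.1 identifies an algebraic structure that every exact protocol must rely on.

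## 9 Conclusions

The two conditions of [1] have different status. The time-reversal mirror can be dropped: a transposition formula suffices to recover the adjoint from forward runs, including in damped, lossy and sparse non-reciprocal systems. What the mirror provides is exactness in one run. Without it, the optimal error of deterministic initial-condition protocols is of order $n^{-(2r+1)}$. Intertwining, by contrast, is necessary for a one-experiment adjoint in linear multimode families.

Our protocols need access to the full state at window boundaries. The optimal cost with access to only a few ports remains open, as do the optimal rates with randomization or fixed measurement noise.

## Appendix A: Proof of the lower bound in Theorem 7.1

We construct two devices that give identical observations but have different gradients. The notation is local to this appendix.

### A.1 A reference device

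Write $x=(s,y)\in\mathbb R\times\mathbb R^{N-1}$, with $e$ in the second factor. Put $\ell=2n+2$ and $h=1/\ell$. Choose orthonormal vectors $v_1,\dots,v_\ell$ in that factor, all orthogonal to $e$.

Fix a nonzero smooth function $\varphi\ge0$ with compact support in $(0,1)$. For a small $\alpha>0$, to be chosen depending only on $r$, define

$$
\varphi_j(s)=\varphi(s/h-j+1),\qquad
w_j=\alpha h^{r+1}\varphi_j,\qquad
X_j=ev_j^T+v_je^T ,
$$

$$
A(s)=\sum_jw_j'(s)X_j,\qquad
U(s)=\exp\Big(\sum_jw_j(s)X_j\Big).
$$

The functions $w_j$ have disjoint supports. Hence $U$ is symmetric, $U'=AU=UA$, and $U(0)=U(1)=1$.

The reference energy is $E_0=-s-\frac12\langle y,A(s)y\rangle$, whose gradient flow is

$$
\dot s=1+\tfrac12\langle y,A'(s)y\rangle,\qquad \dot y=A(s)y .
$$

Its forward trajectory is $(t,0)$, along which $J=\operatorname{diag}(0,A(t))$.

### A.2 A perturbation that the protocol cannot see

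Run the protocol on $E_0$. Its runs are of two kinds.

- A run starting with $y=0$ stays on that line. The $y$-component of its differential response is $U(s)k_i$ for some constant vector $k_i$.
- A run starting with $y\ne0$ never reaches $y=0$, because the equation for $y$ is linear. Choose $\varrho>0$ such that all these runs remain in $\|y\|\ge\varrho$.

Let $P$ be the orthogonal projector onto the complement of $\operatorname{span}\{e,k_i\}$. This span has dimension at most $n+1$, so

$$
\sum_j\|Pv_j\|^2\ge\ell-(n+1)=\ell/2 .
\tag{14}
$$

Since $N-1\ge3n+4$, there is a unit vector $e_*$ in the second factor that is orthogonal to $e$, all $v_j$ and all $k_i$. Set

$$
\xi(s)=\alpha h^r\sum_j\varphi_j(s)\,U(s)^{-1}Pv_j,\qquad
B=e_*\xi^T+\xi e_*^T .
$$

Then $Ae_*=0$, $Ue_*=e_*$ and $\xi\perp e_*$. Moreover,

$$
\langle\xi,Uk_i\rangle=\alpha h^r\sum_j\varphi_j\langle Pv_j,k_i\rangle=0,
\qquad\text{so}\qquad BUk_i=0 .
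\tag{15}
$$

Let $\vartheta$ be a smooth cutoff that equals one near zero and vanishes on $[1/2,\infty)$. Define

$$
E_\pm=E_0\mp\tfrac12\langle y,B(s)y\rangle\,\vartheta(\|y\|/\varrho).
$$

Both flows are complete, since $\dot y$ grows at most linearly in $y$ and $\dot s$ is bounded for bounded $y$. Both have forward trajectory $(t,0)$, with Jacobian $\operatorname{diag}(0,A\pm B)$.

Each derivative of $\varphi_j$ contributes a factor $h^{-1}$. For $\alpha\le1$ and $i\le r$, the $i$-th derivatives of $U^{\pm1}$ are therefore bounded by a constant depending only on $r$. Those of $A$ and $B$ are bounded by such a constant times $\alpha$. We fix $\alpha$ so small that $E_0,E_\pm\in\mathcal G_r$ and

$$
\|U^{-1}\xi\|_\infty\,\|U\xi\|_\infty\le\tfrac14 .
\tag{16}
$$

Runs of the first kind are unchanged by (15). Near runs of the second kind, $E_\pm=E_0$. By induction over the runs, the protocol makes the same choices and produces the same output on $E_+$ and $E_-$.

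### A.3 The gradients differ

The $s$-component of the adjoint vanishes. Its $y$-component solves

$$
-\dot b_\pm=(A\pm B)b_\pm,\qquad b_\pm(1)=e .
$$

Reflection of the $e_*$ direction fixes $A$ and $e$, and changes the sign of $B$. We can therefore write $b_\pm=b^\perp\pm\beta e_*$ with $b^\perp\perp e_*$, where

$$
-\dot\beta=\langle\xi,b^\perp\rangle,\qquad
-\dot b^\perp=Ab^\perp+\xi\beta .
$$

The second equation gives $U(t)b^\perp(t)=e+\int_t^1U\xi\beta\,ds$. Substituting into the first,

$$
-\dot\beta(t)=\Phi(t)+\int_t^1\big\langle U(t)^{-1}\xi(t),\,U(s)\xi(s)\big\rangle\,\beta(s)\,ds,
\qquad \beta(1)=0,
\tag{17}
$$

where $\Phi=\langle\xi,U^{-1}e\rangle$.

On the $j$-th interval, $U^{-2}e=\cosh(2w_j)e-\sinh(2w_j)v_j$. Since $Pe=0$,

$$
\Phi=-\alpha h^r\varphi_j\sinh(2w_j)\,\|Pv_j\|^2\le0 .
$$

Using $\sinh z\ge z$ for $z\geq0$, together with (14), we obtain

$$
I_0:=\int_0^1|\Phi|\,dt
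\ge2\alpha^2h^{2r+2}\|\varphi\|_{L^2}^2\sum_j\|Pv_j\|^2
\ge\alpha^2\|\varphi\|_{L^2}^2\,h^{2r+1}.
$$

Equations (16) and (17) give $\|\beta\|_\infty\le I_0+\frac14\|\beta\|_\infty$, so $\|\beta\|_\infty\le\frac43I_0$. Because $\Phi$ has one sign,

$$
|\beta(0)|\ge I_0-\tfrac14\|\beta\|_\infty\ge\tfrac23I_0 .
$$

The two gradients are at distance $2|\beta(0)|$. On at least one of the two devices, the common output therefore has error at least

$$
\tfrac23\,\alpha^2\|\varphi\|_{L^2}^2\,(2n+2)^{-(2r+1)} .
$$

This proves the lower bound. ∎

## Appendix B: Finite nudges and readout errors

Fix $m,\kappa,\nu$ and assume $\mathbf R\in C^1$. Suppose that each record with direction $v_{cj}$ has uniform error at most $\sigma\|v_{cj}\|$, where $\sigma\le h$.

Let $\Gamma$ be the known propagator of the equation $-\dot w=Cw$. The records enter (5) through the integrals

$$
\int_t^{t_{k+1}}\Gamma(t,s)R_c(s)\ell_j(s)\,\dot y_{cj}(s)\,ds .
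$$

Integration by parts expresses these in terms of $y_{cj}$ itself. The coefficient $\Gamma R_c\ell_j$ has supremum and total variation bounded independently of $h$. For fixed $\kappa$, the projection $\Pi$ is also bounded in the supremum norm independently of $h$.

Each sweep is thus a uniformly bounded linear operation. After $\nu$ sweeps, the field differs from its ideal value for the same incoming $v$ by at most $c\sigma(1+\|v\|)$.

The ideal map from $v$ to $\hat d$ is affine. By (10) with $q=0$, its Lipschitz constant is at most $e^{16\Lambda h}$. The accumulated discrepancy $\delta_j$ after $j$ windows therefore satisfies

$$
\delta_{j+1}\le e^{16\Lambda h}\delta_j+c\sigma(1+\delta_j).
$$

There are $T/h$ windows and $\sigma\le h$, so $\delta_j=O(\sigma/h)$. By (3), the same bound holds for the change in the gradient.

Finally, normalize each probe direction to unit length and rescale its record afterwards. Since $G$ is $C^2$ in $x$, a finite nudge changes the differential response over one window by $O(\epsilon h)$. Preparation and readout errors contribute $O(\sigma_0/\epsilon)$. Hence $\sigma=O(\epsilon h+\sigma_0/\epsilon)$, and the additional gradient error is $O(\epsilon+\sigma_0/(\epsilon h))$. ∎
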